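\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vn}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\pt}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfD}{\mathbf D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fk}{\mathfrak k}
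\newcommand{\km}{k_{\min}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}

\title[Global well-posedness for massive Maxwell--Dirac]{Global well-posedness and scattering for the massive Maxwell--Dirac equation with small critical Sobolev data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the massive Maxwell--Dirac system on $\R^{1+d}$, $d\ge4$, is globally well-posed in the Coulomb gauge for data which are small in the critical Sobolev space. Gavrus and Oh proved this for $m=0$ and left the massive case open. The spinor exhibits modified scattering. It scatters to a free Dirac field if the low frequencies of the Maxwell data are $\ell^1$ summable, and we show that $\ell^1$ cannot be replaced by $\ell^p$ for any $p>1$.

The proof rests on Gavrus's parametrix for the covariant Klein--Gordon operator and on his trilinear estimate. We transfer both to the Dirac equation by a Gordon identity in which the mass does not appear, and we prove new estimates for the remaining spin terms.
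\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the \emph{massive Maxwell--Dirac} (MD) system on $\R^{1+d}$, $d\ge4$. The metric is $\mathrm{diag}(-1,1,\dots,1)$, so that $\Box=-\pt_t^2+\Delta$. Fix anticommuting Hermitian matrices $\al^1,\dots,\al^d,\beta$ whose squares equal $I$, and put $\al^0=I$. The unknowns are a spinor $\psi$ and a real $1$-form $A$, and the action is
$$ \iint -\tfrac14F_{\mu\nu}F^{\mu\nu}+\psi^\dagger(i\al^\mu\bfD_\mu-m\beta)\psi\,dx\,dt, $$
where $F=dA$ and $\bfD_\mu=\pt_\mu+iA_\mu$. Its critical points satisfy
\begin{equation}\label{MD}
\pt^\nu F_{\nu\mu}=J_\mu:=\psi^\dagger\al_\mu\psi,\qquad i\al^\mu\bfD_\mu\psi=m\beta\psi .
\end{equation}
These equations are invariant under the \emph{gauge transformations} $(\psi,A)\mapsto(e^{i\chi}\psi,A-d\chi)$. We impose the \emph{Coulomb gauge} $\mathrm{div}\,A_x=0$, where $A_x=(A_1,\dots,A_d)$. Write $D=-i\nabla_x$ and $H=\al\cdot D+m\beta$, and let $\cP$ be the Leray projection. The system becomes
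\begin{equation}\label{MDC}
(i\pt_t-H)\psi=A_\mu\al^\mu\psi,\qquad \Box A_x=\cP J_x,\qquad A_0=\Delta^{-1}J_0 .
\end{equation}

The \emph{scaling} $(\psi,A)\mapsto(\lambda^{3/2}\psi,\lambda A)(\lambda t,\lambda x)$ replaces $m$ by $\lambda m$. The \emph{critical regularities} of $A$ and $\psi$ are therefore
$$ \sg=\frac{d-2}2,\qquad \rho=\frac{d-3}2 . $$
We write $A[t]=(A,\pt_tA)(t)$ and $\cH=\dot H^\sg\times\dot H^{\sg-1}$. Data are called smooth if all their spatial derivatives belong to $H^\rho\times\cH$.

\begin{theorem}[Global well-posedness and scattering]\label{main}
Let $d\ge4$ and $m=1$. There is $\ep>0$ such that the following holds whenever $A_x[0]$ is real and divergence free and
\begin{equation}\label{small}
\vn{\psi(0)}_{H^\rho}+\vn{A_x[0]}_{\cH}<\ep .
\end{equation}
\begin{enumerate}
\item The system \eqref{MDC} has a global solution with $(\psi(t),A_x[t])$ bounded and continuous in $H^\rho\times\cH$, and it satisfies \eqref{MD}. It is the only solution whose spinor lies in a ball of radius $O(\ep)$ in the space $\cS$ of Section~\ref{sec:spaces}. Smooth data give smooth solutions.
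\item For each $T>0$ the solution map is continuous from the set \eqref{small} to $C([-T,T];H^\rho\times\cH)$.
\item Let $B$ be the free wave with $B[0]=A_x[0]$. There are solutions of
$$ (i\pt_t-H-B_j\al^j)\psi^{\pm\infty}=0,\qquad \Box A_x^{\pm\infty}=0 $$
such that $\vn{(\psi-\psi^{\pm\infty})(t)}_{H^\rho}+\vn{(A_x-A_x^{\pm\infty})[t]}_{\cH}\to0$ as $t\to\pm\infty$.
\item If $\sum_{k\le0}\vn{P_kA_x[0]}_{\cH}<\infty$, then $e^{itH}\psi(t)$ converges in $H^\rho$ as $t\to\pm\infty$.
\end{enumerate}
\end{theorem}

The sum in (4) need not be small, and it is finite for Schwartz data. The next result shows that the summability condition is sharp.

\begin{theorem}[Failure of linear scattering]\label{sharp}
There are arbitrarily small smooth data $A_x[0]$, with $(\vn{P_kA_x[0]}_{\cH})_k\in\ell^p$ for all $p>1$, which have the following property. For every $\psi(0)\ne0$ satisfying \eqref{small}, $e^{itH}\psi(t)$ has no limit in $L^2$ as $t\to\infty$.
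\end{theorem}

\begin{remark}
By scaling, both theorems hold for all $m>0$ with the same $\ep$, if $\psi(0)$ is measured by $\vn{(m^2-\Delta)^{\rho/2}\psi(0)}_{L^2}$. From now on $m=1$. The hardest case is $d=4$, where the data space is the energy space $H^{1/2}\times\dot H^1\times L^2$.
\end{remark}

\subsection{Previous work}
On $\R^{1+3}$, D'Ancona, Foschi and Selberg \cite{DFS} proved almost optimal local well-posedness for MD. Global solutions for small, smooth and localized data, and their long-range behavior, were studied in \cite{FST,HIS,CL}. Our results do not cover $d=3$.

At critical regularity the theory began with the massless Maxwell--Klein--Gordon (MKG) system. Rodnianski and Tao \cite{RT} treated $d\ge6$, and Krieger, Sterbenz and Tataru \cite{KST} treated $d=4$. Gavrus and Oh \cite{GO} then proved the analogue of Theorem~\ref{main}(1)--(3) for massless MD. They noted that their method does not cover $m\ne0$, and suggested that this case should be approached through massive MKG. Gavrus \cite{G} later solved the massive MKG problem.

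For massive MD with $d\ge4$, the closest result we know is that of Lee \cite{L}. It gives global existence and linear scattering on $\R^{1+4}$ in the Lorenz gauge, for small data in weighted Sobolev spaces of high order. Theorem~\ref{main} needs neither weights nor extra derivatives.

\subsection{Main ideas}

\subsubsection*{The Klein--Gordon parametrix and trilinear estimate}
Two interactions resist dyadic estimates. The first is the action of the low frequencies of $B$ on $\psi$. Following \cite{RT,KST}, Gavrus placed the corresponding term of MKG in the linear operator and removed it by a pseudodifferential gauge transformation adapted to the hyperboloid. The second is the action of the low frequency potential generated by two high frequency waves. For $d=4$, all output frequencies contribute equally to it. Gavrus summed them using the cancellation of Machedon and Sterbenz \cite{MS}, adapted frames, and a Lorentz space embedding for $\Box^{-1}$. We use these results in the form stated in Theorem~\ref{G}.

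\subsubsection*{Reduction to scalar waves}
We follow the scheme of \cite{GO}, which builds on \cite{DFS}. From \cite{GO} we take the splitting into a scalar part and a better behaved spin part, the derivation of half-wave solvability from a second order parametrix, and an auxiliary $L^1L^\infty$ norm for the spinor. Here the splitting comes from the Gordon identity \eqref{gordon}. The classical Gordon identity divides by the mass, whereas \eqref{gordon} divides by the sum of the two energies. It is therefore effective at both low and high frequencies.

\subsubsection*{Null structure in the presence of mass}
Massive spinorial null forms do not vanish on parallel frequencies. As in the work of Bejenaru and Herr \cite{BH}, this defect is compensated by a lower bound on the modulation. We handle both effects at once by measuring angles between the vectors $(\xi,1)\in\R^{d+1}$; see Lemma~\ref{geom}.

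\subsubsection*{The infrared phase}
Along a timelike ray, each low dyadic frequency of $B$ rotates the spinor by an amount comparable to its critical norm. In Theorem~\ref{sharp} we make the sum of these rotations oscillate. The proof uses a long-range phase correction of the type introduced by Dollard \cite{Do}.

\section{Preliminaries}

\subsection{Notation}
Functions are written as superpositions of $e^{i(x\cdot\xi-t\tau)}$. Mixed norms $L^qL^r$ have time outside, and $L^2_{t,x}$ is abbreviated to $L^2$ for space-time functions. For $s=\pm$ let
$$ \Pi_s(\xi)=\frac12\Big(I+s\frac{\al\cdot\xi+\beta}{\jb\xi}\Big),\qquad L_s=i\pt_t-s\jb D . $$
Then $\Pi_s(i\pt_t-H)=L_s\Pi_s$ and $L_+L_-=\Box-1$.

\subsection{Frequency projections}
The projections $P_k$ ($k\in\mathbb Z$) and $\bar P_k$ ($k\ge0$) localize to $|\xi|\simeq2^k$ and $\jb\xi\simeq2^k$. We write $A_k=P_kA$ for potentials and $f_k=\bar P_kf$ for massive fields.

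For $l\le0$, $P_l^\omega$ localizes to directions within $O(2^l)$ of $\omega$. By $\cC_h(l)$ we denote a finitely overlapping cover by radially directed boxes of size $2^h\times(2^{h+l})^{d-1}$. For $l=0$ these are cubes. Put
$$ \vn u_{h,l}=\Big(\sum_{\cC\in\cC_h(l)}\vn{P_\cC u}_{L^2L^\infty}^2\Big)^{1/2}. $$
Changing $h$ or $l$ by $O(1)$ gives an equivalent norm. Bernstein's inequality gives
\begin{equation}\label{bern}
\vn u_{h,l}\ls2^{\frac d2h+\frac{d-1}2l}\vn u_{L^2}.
\end{equation}

\subsection{Modulation projections}
The operators $Q_j$, $\bar Q_j$ and $\bar Q_j^s$ localize to the regions where $||\tau|-|\xi||$, $||\tau|-\jb\xi|$ and $|\tau-s\jb\xi|$, respectively, are $\simeq2^j$. We split $Q_j=Q_j^++Q_j^-$ according to the two halves of the cone. The truncations $\bar Q^s_{<j}$, and $P_kQ^\pm_{<j}$ for $j\le k-10$, are bounded on $L^qL^2$.

A multiplier is \emph{disposable} if its kernel has mass $O(1)$. As usual (see \cite{Tao,G}), for $j=k+2l$ and $l\le O(1)$ the operators
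\begin{equation}\label{disp}
2^{k+j}\Box^{-1}P_kP_l^\omega Q_j^\pm,\qquad 2^jL_s^{-1}\bar P_kP_l^\omega\bar Q_j^s
\end{equation}
are disposable, the second one provided that $k\ge1$ and $l\ge-k-O(1)$. So is $2^jL_s^{-1}\bar P_k\bar Q_j^s$ for $j\ge k-O(1)$.

Fix a smooth function $\chi$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Let $\cQ_s$ and $\cQ'_s$ have the symbols
$$ q_s=\chi\Big(4\frac{\tau-s\jb\xi}{\jb\xi}\Big),\qquad q'_s=\chi\Big(8\frac{\tau-s\jb\xi}{\jb\xi}\Big). $$
Then $\cQ_s\cQ'_s=\cQ'_s$, and both operators are disposable on each dyadic block.

\section{Function spaces}\label{sec:spaces}

\subsection{The spaces for the nonlinearity}
Let $N=L^1L^2+X_1^{-1/2}$, where $\vn F_{X_1^{-1/2}}=\sum_j2^{-j/2}\vn{Q_jF}_{L^2}$. The dual norm is
$$ \vn u_{N^*}=\vn u_{L^\infty L^2}+\sup_j2^{j/2}\vn{Q_ju}_{L^2}. $$
Replacing $Q_j$ by $\bar Q_j$ or $\bar Q_j^s$ defines $\bar N$ and $N_s$. Note that $\bar N\subset N_s$. On each dyadic block, $\cQ_s$ and $\cQ_s'$ map $N_s$ to $\bar N$ and $\bar N^*$ to $N_s^*$. We set
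$$ \vn F_{\bar N^r}^2=\sum_{k\ge0}2^{2rk}\vn{\bar P_kF}_{\bar N}^2,\qquad \vn F_{N^r}^2=\sum_k2^{2rk}\vn{P_kF}_N^2 . $$
For any space $X$ we write $\vn A_{\ell^1X}=\sum_k\vn{A_k}_X$.

\subsection{The wave and Klein--Gordon spaces}
We use the translation invariant Banach spaces $S^\sg$ and $\bar S^\sg$ of \cite[Section 3]{G}. Their norms are equivalent to the $\ell^2$ sums of the norms of the dyadic pieces. For functions at frequency $2^k$ we abbreviate
$$ \vn A_{S_k}=2^{-\sg k}\vn A_{S^\sg},\qquad\vn\phi_{\bar S_k}=2^{-\sg k}\vn\phi_{\bar S^\sg}. $$
With $C$ a large absolute constant, define
$$ \pi[A]\phi=\sum_{k\ge0}\big(P_{<k-C}A_0\,i\pt_t+P_{<k-C}A_x\cdot D\big)\phi_k . $$
Let $\vn{\pi[A]}_{op}$ be its norm from $\bar S^\sg$ to $\bar N^{\sg-1}$. A vector field is identified with the $1$-form whose time component is zero. Finally, let $\vn A_Z=\sum_k\vn{A_k}_{Z_k}$, where
$$ \vn A_{Z_k}^2=\sup_\pm\sup_{l<C}\ 2^l\sum_\omega\vn{P_l^\omega Q^\pm_{k+2l}A}_{L^1L^\infty}^2 . $$
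The $Z$ norm of a free wave is zero. The operator $\Box^{-1}$ denotes the solution with zero data at $t=0$.

The next theorem lists everything we need about these spaces. It is written in our signature, and the numbering is that of the arXiv version of \cite{G}.

\begin{theorem}[Gavrus \cite{G}]\label{G} Let $d\ge4$.
\begin{itemize}
\item[(a)] {\rm(Sections 3 and 9.2)} If $\vn A_{S_k}\le1$, then $\vn{\nabla_{t,x}A}_{N^*}\ls2^k$, $\vn A_{L^2L^\infty}\ls2^{\sg k+k/2}$, and
$$ \vn{Q^\pm_{<h+2l}A}_{h,l}\ls2^{\frac l2+\sg h+\frac k2}\qquad(h\le k,\ l\le0). $$
If $\vn\phi_{\bar S_k}\le1$, the same bounds hold for $\phi$, with $(\jb D,\pt_t)$, $\bar N^*$, $\bar Q^\pm$ in place of $\nabla_{t,x}$, $N^*$, $Q^\pm$, and with $-k\le l\le0$.
\item[(b)] {\rm(Propositions 4.4 and 4.5)} If $\phi$ has Fourier support in the region $||\tau|-\jb\xi|\simeq\jb\xi\simeq2^k$, then $\vn\phi_{\bar S_k}\ls2^{k/2}\vn\phi_{L^2}$. Free waves satisfy $\vn B_{S^\sg}\simeq\vn{B[0]}_\cH$. Moreover
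$$ \vn{\Box^{-1}F}_{\ell^1S^\sg}\ls\vn F_{\ell^1(N^{\sg-1}\cap L^2\dot H^{\sg-3/2})}. $$
\item[(c)] {\rm(Theorem 5.1)} Let $B$ be a real, divergence free, free wave with $\vn{B[0]}_\cH$ small. The Cauchy problem for $(\Box-1-2\pi[B])\phi=F$ has a global solution with
$$ \vn\phi_{\bar S^\sg}\ls\vn{\phi[0]}_{H^\sg\times H^{\sg-1}}+\vn F_{\bar N^{\sg-1}\cap L^2H^{\sg-3/2}}. $$
\item[(d)] {\rm(Proposition 6.3)} If $\mathrm{div}\,A_x=0$, then $\vn{\pi[A_x]}_{op}\ls\vn{A_x}_{\ell^1S^\sg}+\vn{A_x}_Z$.
\item[(e)] {\rm(Proposition 6.4)} Let $j_\mu=\mathrm{Im}(\bar\phi^2\pt_\mu\phi^1)$, and let $A_0=\Delta^{-1}j_0$, $A_x=\Box^{-1}\cP j_x$ be its Coulomb potential. Then $\vn{\pi[A]}_{op}\ls\vn{\phi^1}_{\bar S^\sg}\vn{\phi^2}_{\bar S^\sg}$.
\end{itemize}
\end{theorem}

We measure $A_0$ in $Y=L^2\dot H^{\sg+1/2}$ and write $\vn A_{Y\times S^\sg}=\vn{A_0}_Y+\vn{A_x}_{S^\sg}$. By (a) and Bernstein's inequality,
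\begin{equation}\label{Alow}
\vn{P_{<k}A}_{L^2L^\infty}\ls2^{k/2}\vn A_{Y\times S^\sg}.
\end{equation}

\subsection{The iteration space for $\psi$}
For functions at frequency $2^k$, $k\ge0$, set
\begin{align*}
\vn f_{\cS_{s,k}}&=\vn f_{N_s^*}+\vn{\cQ_sf}_{\bar S_k}+2^{-dk/2}\vn{L_sf}_{L^1L^\infty},\\
\vn F_{\cN_{s,k}}&=\vn F_{N_s}+2^{-dk/2}\vn F_{L^1L^\infty}.
\end{align*}
Bernstein's inequality gives $L^1L^2\subset\cN_{s,k}$. Define
$$ \vn f_{\cS_s}^2=\sum_{k\ge0}2^{2\rho k}\vn{f_k}^2_{\cS_{s,k}},\qquad\vn\psi_\cS=\sum_s\vn{\Pi_s\psi}_{\cS_s}, $$
and define $\cN_s$, $\cN$ in the same way. Elements of $\cS$ are required to be continuous in $H^\rho$. Summing over modulations, we find
\begin{equation}\label{himod}
\vn{(1-\cQ_s)f_k}_{L^2}+2^{-k}\vn{L_s\cQ_sf_k}_{L^2}\ls2^{-k/2}\vn{f_k}_{N_s^*}.
\end{equation}

\begin{lemma}\label{boxlemma}
Let $u$ have norm at most $1$ in $S_k$ or in $\cS_{s,k}$. Let $h\le k+O(1)$ and $l\le O(1)$, and in the second case assume $l\ge-k-O(1)$. Then
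\begin{equation}\label{box}
\vn u_{h,l}\ls2^{\frac l2+\sg h+\frac k2}.
\end{equation}
The same bound holds for the truncations of $u$ to modulations below $2^j$, if $j\ge h+2l-O(1)$. For $l=0$, \eqref{box} also holds whenever $\vn u_{L^2}\le2^{-k/2}$.
\end{lemma}

\begin{proof}
Theorem~\ref{G}(a) applies to $Q^\pm_{<h+2l}u$, respectively to $\bar Q^s_{<h+2l}\cQ_su$. What remains has $L^2$ norm $O(2^{-h/2-l})$. By \eqref{bern} it contributes $O(2^{\frac{d-3}2l+\sg h+\frac h2})$, which suffices because $d\ge4$. The last claim also follows from \eqref{bern}.
\end{proof}

\section{Statements of the main estimates}

For a free wave $B$ we write $\cD_B=i\pt_t-H-B_j\al^j$.

\begin{theorem}[Parametrix theorem]\label{linear}
Let $B$ be a real, divergence free, free wave with $\vn{B[0]}_\cH\le\ep$, where $\ep$ is small. For $f\in H^\rho$ and $F\in\cN$, the problem $\cD_B\psi=F$, $\psi(0)=f$ has a solution with
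$$ \vn\psi_\cS\ls\vn f_{H^\rho}+\vn F_\cN . $$
\end{theorem}

\begin{remark}\label{charge}
Suppose that $A\in L^\infty L^d$ is real and that $\psi\in L^\infty H^{1/2}$ solves the first equation of \eqref{MDC} on a time interval. Every term of that equation lies in $L^\infty H^{-1/2}$. We may thus pair it with $\psi$, or with $\psi$ times a test function. This gives conservation of $\vn{\psi(t)}_{L^2}$ and $\pt^\mu J_\mu=0$. Since $\dot H^\sg\subset L^d$, the solution in Theorem~\ref{linear} is unique, and on $[-T,T]$ it depends only on the restriction of $F$ to that interval.
\end{remark}

The scalar part of the low-high interaction is $T[A]=\sum_s\Pi_sT_s[A]\Pi_s$, where
$$ T_s[A]f=\jb D^{-\frac12}\sum_{k\ge0}\big(P_{<k-C}A_0\jb D+sP_{<k-C}A_x\cdot D\big)\jb D^{-\frac12}f_k . $$

\begin{proposition}\label{diracest}
Let $\mathrm{div}\,A_x=0$, and let $p(\xi)$ belong to a bounded set of symbols of order zero. Then
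\begin{align}
\vn{A_\mu\al^\mu\psi-T[A]\psi}_\cN&\ls\vn A_{Y\times S^\sg}\vn\psi_\cS,\label{pert}\\
\vn{[p(D),T_s[A_x]]f}_{\cN_s}&\ls\vn{A_x}_{S^\sg}\vn f_{\cS_s},\label{comm}\\
\vn{T[A]\psi}_\cN&\ls\big(\vn A_{Y\times S^\sg}+\vn{\pi[A]}_{op}\big)\vn\psi_\cS.\label{transfer}
\end{align}
\end{proposition}

For the Maxwell equations we polarize the current, $J_\mu(\psi^1,\psi^2)=\mathrm{Re}(\psi^{2\dagger}\al_\mu\psi^1)$, and set $\bfA_0=\Delta^{-1}J_0$ and $\bfA_x=\Box^{-1}\cP J_x$.

\begin{proposition}\label{maxwellest} One has
\begin{equation}\label{current}
\vn{\cP J_x(\psi^1,\psi^2)}_{\ell^1N^{\sg-1}}+\vn{\bfA(\psi^1,\psi^2)}_{Y\times\ell^1S^\sg}\ls\vn{\psi^1}_\cS\vn{\psi^2}_\cS .
\end{equation}
\end{proposition}

\begin{proposition}\label{trilinear}
One has $\vn{\pi[\bfA(\psi^1,\psi^2)]}_{op}\ls\vn{\psi^1}_\cS\vn{\psi^2}_\cS$.
\end{proposition}

Together, the three propositions give
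\begin{equation}\label{cubic}
\vn{\bfA_\mu(\psi^1,\psi^2)\al^\mu\psi^3}_\cN\ls\vn{\psi^1}_\cS\vn{\psi^2}_\cS\vn{\psi^3}_\cS .
\end{equation}
If $b$ is a divergence free, free wave, then \eqref{pert}, \eqref{transfer} and Theorem~\ref{G}(d) give
\begin{equation}\label{besov}
\vn{T[b]\psi}_\cN+\vn{b_j\al^j\psi}_\cN\ls\vn b_{\ell^1S^\sg}\vn\psi_\cS .
\end{equation}

\section{Proof of the main theorem}

Here we deduce Theorem~\ref{main} from the results stated in the previous section.

\subsection{Existence and uniqueness}
Let $\cM(\psi)=\bfA_\mu(\psi,\psi)\al^\mu\psi$. The system \eqref{MDC} is equivalent to
$$ \cD_B\psi=\cM(\psi),\qquad A=B+\bfA(\psi,\psi). $$
By Theorem~\ref{linear} and \eqref{cubic}, the first equation is solved by contraction in a ball of radius $O(\ep)$ in $\cS$. The bound for $A_x[t]$ follows from \eqref{current}. Since $H^\rho\subset L^{2d/3}$, the Hardy--Littlewood--Sobolev inequality gives $A_0\in L^\infty L^d$. Remark~\ref{charge} then yields $\pt_tJ_0=\mathrm{div}\,J_x$. Hence $\nabla\pt_tA_0=(I-\cP)J_x$, and \eqref{MD} holds.

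\subsection{Persistence of regularity}
For smooth data, $\nabla_x^nB\in\ell^1S^\sg$ for every $n\ge1$. Suppose that $\pt_x^a\psi\in\cS$ for $|a|\le n$. Let $u\in\cS$ be a spatial difference quotient of a derivative of $\psi$ of order $n$.

By the Leibniz rule, $\cD_Bu$ contains three cubic terms with $u$ in one slot and translates of $\psi$ in the others. In the remaining terms, each $\psi$ carries at most $n$ derivatives and each $B$ at least one, counting a difference quotient as a derivative. Theorem~\ref{linear}, \eqref{cubic} and \eqref{besov} give
$$ \vn u_\cS\le C_n+O(\ep^2)\vn u_\cS , $$
where $C_n$ is independent of the step size and the $O(\ep^2)$ is independent of $n$. On each dyadic block the difference quotients converge in norm. Thus $\nabla_x^{n+1}\psi\in\cS$. Regularity of $A$, and regularity in time, now follow from the equations.

\subsection{Continuous dependence on data}
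Let $\cS[T]$ and $\cN[T]$ be the spaces of restrictions to $[-T,T]$, with the quotient norms. The map $\bfA$ and the solution operator of Theorem~\ref{linear} respect restriction. Hence Theorem~\ref{linear}, \eqref{current} and \eqref{cubic} hold for these norms.

Suppose the data of $(\psi^n,B^n)$ converge to those of $(\psi,B)$. Put $b=B^n-B$ and $\psi^K=\bar P_{\le K}\psi$, so that $\psi^K\to\psi$ in $\cS$. Then
$$ \cD_{B^n}(\psi^n-\psi^K)=\big(\cM(\psi^n)-\cM(\psi)\big)+\big(\cM(\psi)-\cD_B\psi^K\big)+b_j\al^j\psi^K . $$

The first term is $O(\ep^2\vn{\psi^n-\psi}_{\cS[T]})$ in $\cN[T]$.

The second equals $\bar P_{>K}\cM(\psi)-[\bar P_{\le K},B_j\al^j]\psi$, and it tends to zero in $\cN$ as $K\to\infty$. Indeed, $B_j\al^j-T[B]$ is bounded from $\cS$ to $\cN$, and $\bar P_{\le K}\to I$ strongly on both spaces. The expression $[\bar P_{\le K},T[B]]\psi$ involves only the $\psi_k$ with $k=K+O(1)$, so it tends to zero by \eqref{comm}.

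For the third term, $P_{\le0}b_j\al^j\psi^K$ is bounded in $L^1([-T,T];L^2)$ by $O(T\vn{b[0]}_\cH)$. To $P_{>0}b$ we apply \eqref{pert} and \eqref{besov}, noting that only $O(K)$ dyadic frequencies of $b$ enter $T[P_{>0}b]\psi^K$. Thus the third term is $O_{K,T}(\vn{b[0]}_\cH)$ in $\cN[T]$.

We apply Theorem~\ref{linear}, absorb the first term, and let $n\to\infty$ and then $K\to\infty$. This gives $\psi^n\to\psi$ in $\cS[T]$. Convergence of $A_x$ follows from \eqref{current}.

\subsection{Proof of scattering}
If $u$ is continuous in $L^2_x$ and $L_su\in N_s$, then $e^{ist\jb D}u(t)$ converges in $L^2_x$ as $t\to\pm\infty$. This is clear for forcing in $L^1L^2$. For forcing in $L^2$ at a single modulation, $e^{ist\jb D}u$ is a constant plus an element of $H^1_tL^2_x$. The general case follows by uniform summation. The same argument for the half-wave components of $A_x$, together with \eqref{current}, shows that $A_x$ scatters.

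Under the hypothesis of (4), the bounds \eqref{pert}, \eqref{besov} and \eqref{cubic} show that $L_s\Pi_s\psi_k\in N_s$ for each $k$. So each $e^{itH}\psi_k(t)$ converges. Since $\psi\in\cS$, the high frequency tails are small uniformly in time. This proves (4).

For (3), let $U(t,t')$ be the propagator of $\cD_B$. By Theorem~\ref{linear} and time translation, it is uniformly bounded on $H^\rho$. If $\cD_Bu\in L^1H^\rho$, then $U(0,t)u(t)$ converges by Duhamel's formula. By Theorem~\ref{linear}, it therefore suffices to approximate $F=\cM(\psi)$ in $\cN$ by functions in $L^1H^\rho$.

Take $\zeta(t/R)\bar P_{\le K}F$, where $\zeta$ is Schwartz, $\zeta(0)=1$ and $\hat\zeta$ has compact support. This function lies in $L^1H^\rho$, because $F\in L^\infty H^{-1/2}$. Multiplication by $\zeta(t/R)$ is uniformly bounded on $N_s$: it preserves modulations $2^j\gg R^{-1}$, and it sends the lower ones into $L^1L^2$ by Cauchy--Schwarz. As $R\to\infty$ it converges to the identity on $L^1L^2$ and at each fixed modulation, hence strongly on $N_s$. It also converges strongly on $L^1L^\infty$. Letting $R\to\infty$ and then $K\to\infty$ completes the proof. \qed

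\section{Core bilinear forms}

\subsection{Symbols}
Fix signs $s,s'$ and a triple $(k_0,k_1,k_2)$, where $k_0\in\mathbb Z$ and $k_1,k_2\ge0$. We consider functions $A,f,g$ with spatial frequencies $\eta,\xi,\xi'$ in the region
\begin{equation}\label{region}
|\eta|\simeq2^{k_0},\qquad\jb\xi\simeq2^{k_1},\qquad\jb{\xi'}\simeq2^{k_2},\qquad\xi'=\xi+\eta .
\end{equation}
The two largest indices differ by $O(1)$. Put $\gamma=k_{\max}-\km$. The triple is \emph{separated} if $k_0\le\min(k_1,k_2)-10C$. For all other triples, $\gamma=|k_1-k_2|+O(1)$.

A symbol $\fm$ defines the form
$$ \Lambda(A,f,g)=\iiint\fm(\xi,\xi')\,\hat A(t,\eta)\hat f(t,\xi)\overline{\hat g(t,\xi')}\,d\xi\,d\xi'\,dt . $$
By duality it also defines bilinear operators $\fm(A,f)$ and $\fm(f,\bar g)$, whose outputs we localize to frequencies $2^{k_2}$ and $2^{k_0}$. Matrix symbols are treated entrywise.

We say that $\fm$ has \emph{size $\kappa$} on a set if it agrees there with the Fourier transform of a measure of mass $O(\kappa)$. For inputs supported in that set, $\Lambda$ is then an average of ordinary products of translates, with total mass $O(\kappa)$. Sizes multiply. When no set is mentioned, we mean \eqref{region}.

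Symbols of order zero in one of the frequencies have size $1$. If $k_0\le k_1-10$ and $p$ has order $r$, then $p(\xi')-p(\xi)=\eta\cdot\int_0^1\nabla p(\xi+\lambda\eta)\,d\lambda$, so
\begin{equation}\label{diff}
p(\xi')-p(\xi)\quad\text{has size}\quad2^{rk_1}2^{-\gamma}.
\end{equation}

Introduce the unit vectors in $\R^{d+1}$
$$ n_0=\frac{(\eta,0)}{|\eta|},\qquad n_1=s\frac{(\xi,1)}{\jb\xi},\qquad n_2=s'\frac{(\xi',1)}{\jb{\xi'}} . $$
A \emph{null symbol of size $\kappa$} is a sum of $O(1)$ terms $b\,p(n_0,n_1,n_2)$. Here $b$ has size $\kappa$, and $p$ is a fixed polynomial which vanishes when $n_1=n_2=\pm n_0\in\mathbb S^{d-1}\times\{0\}$.

\subsection{The Gordon identity}
Let $\cP=\cP(\eta)$ be the projection onto $\eta^\perp$. The Dirac interaction has the symbols
$$ \fd^0=\Pi_{s'}(\xi')\Pi_s(\xi),\qquad\fd^j=\Pi_{s'}(\xi')(\cP\al)^j\Pi_s(\xi). $$
We compare them with the Klein--Gordon symbols
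$$ \fk^0=\delta_{ss'}\frac{\jb\xi}{\sqrt{\jb\xi\jb{\xi'}}}\,\fd^0,\qquad\fk^j=\delta_{ss'}\frac{s(\cP\xi)^j}{\sqrt{\jb\xi\jb{\xi'}}}\,\fd^0 . $$

\begin{lemma}\label{symbols}
For $j\ge1$ the symbols $\fd^j$ and $\fk^j$ are null of size $1$. The symbols $\fd^0$ and $\fk^0$ have sizes $1$ and $2^{(k_1-k_2)/2}$. On a separated triple, $\fd^0-\fk^0$ has size $2^{-\gamma}$. If in addition $s=s'$, then $\fd^j-\fk^j$ is null of size $2^{-\gamma}$.
\end{lemma}

\begin{proof}
With $\Gamma=(\al^1,\dots,\al^d,\beta)$ we have $\Pi_s(\xi)=\frac12(I+\Gamma\cdot n_1)$ and $\Pi_{s'}(\xi')=\frac12(I+\Gamma\cdot n_2)$. When $n_1=n_2=\pm n_0=(\omega,0)$, both equal $E=\frac12(I+\al\cdot\omega)$. Since $(\cP\al)^j$ anticommutes with $\al\cdot\omega$,
\begin{equation}\label{vanish}
E(\cP\al)^jE=0,\qquad E(\al\cdot\omega)(\cP\al)^jE=0 .
\end{equation}
Thus $\fd^j$ is null. For $s=s'$ we have $s\cP\xi=\jb\xi\cP n_1=\jb{\xi'}\cP n_2$, where $\cP$ acts on the first $d$ components. Using the expression with the smaller frequency shows that $\fk^j$ is null of size $1$. The sizes of $\fd^0$ and $\fk^0$ are clear.

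Now let the triple be separated. The claim on $\fd^0-\fk^0$ follows from \eqref{diff}, applied to $\jb\xi^{1/2}$ if $s'=s$ and to $\Pi_s$ if $s'=-s$. For the last claim, the anticommutation relations give
$$ (\al\cdot\xi'+\beta)\al^j+\al^j(\al\cdot\xi+\beta)=2\xi^j+(\al\cdot\eta)\al^j . $$
Multiplying by $\Pi_s(\xi')$ on the left and by $\Pi_s(\xi)$ on the right, we get
\begin{equation}\label{gordon}
\Pi_s(\xi')\al^j\Pi_s(\xi)=\frac s{\jb\xi+\jb{\xi'}}\,\Pi_s(\xi')\big(2\xi^j+(\al\cdot\eta)\al^j\big)\Pi_s(\xi).
\end{equation}
Therefore
$$ \fd^j-\fk^j=-\frac{(\jb\xi^{1/2}-\jb{\xi'}^{1/2})^2}{\jb\xi+\jb{\xi'}}\,\fk^j+\frac{s|\eta|}{\jb\xi+\jb{\xi'}}\,\Pi_s(\xi')(\Gamma\cdot n_0)(\cP\al)^j\Pi_s(\xi). $$
Both terms are null of size $2^{-\gamma}$, by \eqref{diff} and \eqref{vanish}.
\end{proof}

\subsection{The geometry of frequency interactions}
The modulations of $f$ and $g$ are measured from the sheets $\tau=s\jb\xi$ and $\tau=s'\jb{\xi'}$. That of $A$ is measured from a half cone $\tau=s_0|\eta|$.

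\begin{lemma}\label{geom}
Suppose that three interacting space-time frequencies have modulations $O(2^{\km+2l})$, where $l\le0$. Then
$$ |n_1-s_0n_0|+|n_2-s_0n_0|\ls2^l . $$
In particular $2^l\gtrsim2^{-\min(k_1,k_2)}$, and the vectors $s_0\eta$, $s\xi$, $s'\xi'$ make angles $O(2^l)$ with each other.
\end{lemma}

\begin{proof}
The quantity $\Omega=s'\jb{\xi'}-s\jb\xi-s_0|\eta|$ is $O(2^{\km+2l})$. We compute
$$ \Omega\,(2s'\jb{\xi'}-\Omega)=\jb{\xi'}^2-(s\jb\xi+s_0|\eta|)^2=-ss_0\jb\xi|\eta|\,|n_1-s_0n_0|^2 . $$
Since $\jb{\xi'}/(\jb\xi|\eta|)\le|\eta|^{-1}+\jb\xi^{-1}\ls2^{-\km}$, the bound for $n_1$ follows. The bound for $n_2$ is symmetric. The last coordinates give the lower bound on $2^l$, and the other coordinates give the angles.
\end{proof}

Put $j_*=\km-C_0$, where $C_0$ is a large constant. If $\km+2l\le j_*$, the lemma forces $k_1,k_2\ge1$, and the angles are small.

\begin{lemma}\label{basic}
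Let $(u_a,u_b,u_c)$ be the functions $A,f,g$ in any order. If $\fm$ has size $\kappa$, then
\begin{equation}\label{holder}
|\Lambda(A,f,g)|\ls\kappa\,2^l\,\vn{u_a}_{L^2}\vn{u_b}_{\km,l}\vn{u_c}_{L^\infty L^2}
\end{equation}
holds with $l=0$. If $\fm$ is null of size $\kappa$ and all three modulations are $O(2^j)$, where $j=\km+2l\le j_*$, then \eqref{holder} holds with this value of $l$.
\end{lemma}

\begin{proof}
Decompose the three functions into boxes from $\cC_{\km}(l)$. Consider a box of either of the two functions of higher frequency. It interacts with $O(1)$ boxes of the function of lowest frequency. This is trivial for $l=0$ and follows from Lemma~\ref{geom} otherwise. Interacting boxes are parallel up to an angle $O(2^l)$, so the third box is also determined up to $O(1)$ choices.

We claim that $\fm$ has size $\kappa2^l$ on each interacting triple of boxes. Only the null case needs proof. There is a direction $\omega$ such that $s_0\eta$, $s\xi$, $s'\xi'$ lie within an angle $O(2^l)$ of $\omega$. Write $\xi=\xi_\omega\omega+\xi^\perp$. Then $n_1$ is a smooth function of $(\xi^\perp,1)/\xi_\omega$, equal to $(\omega,0)$ at the origin. Since $2^{-k_1}\ls2^l$, this argument is $O(2^l)$, and so are all its derivatives with respect to $2^{k_1}\pt_{\xi_\omega}$ and $2^{k_1+l}\nabla_{\xi^\perp}$. Hence $n_1-(\omega,0)$ has size $2^l$ on the sector. The same is true of $n_2-(\omega,0)$ and $s_0n_0-(\omega,0)$. Expanding the polynomial about these values proves the claim.

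Now fix $t$ and apply H\"older's inequality $L^2_x\times L^\infty_x\times L^2_x$ on each triple. Take the supremum over the boxes of lowest frequency and use Cauchy--Schwarz over the others. Integration in $t$ gives \eqref{holder}.
\end{proof}

\subsection{The null form estimate}
We call $\vn A_{S_{k_0}}$, $\vn f_{\cS_{s,k_1}}$, $\vn g_{\cS_{s',k_2}}$ the \emph{strong} norms, and $\vn A_{N^*}$, $\vn f_{N_s^*}$, $\vn g_{N_{s'}^*}$ the \emph{weak} norms. Put $\delta=1/(8d)$.

\begin{proposition}\label{null}
Let $\fm$ be null of size $\kappa$. Suppose that two of $A,f,g$ have strong norm at most $1$, and that the third has weak norm at most $1$. Then
\begin{equation}\label{null1}
|\Lambda(A,f,g)|\ls\kappa\,2^{\sg\km}2^{\gamma/2}.
\end{equation}
If the lowest frequency is that of $f$ or $g$, and this function is measured in the strong norm, then
\begin{equation}\label{null2}
|\Lambda(A,f,g)|\ls\kappa\,2^{\sg\km}2^{(1/2-\delta)\gamma}.
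\end{equation}
\end{proposition}

\begin{proof}
\step1 Let $\Lambda_j$ be the form with all three inputs truncated to modulations below $2^j$. By Lemma~\ref{geom} it vanishes for $j$ sufficiently negative. Thus
$$ \Lambda=(\Lambda-\Lambda_{j_*})+\sum_{j<j_*}(\Lambda_{j+1}-\Lambda_j) $$
is a finite sum. Take $l=0$ for the first bracket and $l=(j-\km)/2$ for the others. In the latter we also split $A$ according to $s_0$.

Each bracket telescopes into three terms. In each term one input $u_a$ has modulation $\gtrsim2^{\km+2l}$, so $\vn{u_a}_{L^2}\ls2^{-\km/2-l}$. Let $u_b$ be a strong input other than $u_a$, with frequency $2^{k_b}$. By \eqref{holder} and Lemma~\ref{boxlemma}, the term is bounded by
\begin{equation}\label{term}
\kappa\,2^{l/2}\,2^{\sg\km}\,2^{(k_b-\km)/2}.
\end{equation}
The restriction on $l$ in Lemma~\ref{boxlemma} is guaranteed by Lemma~\ref{geom}. Summing in $l$ gives \eqref{null1}.

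\step2 Suppose that $f$ is strong and $k_1=\km$; the case of $g$ is the same. If $u_a$ is not $f$, we choose $u_b=f$, and \eqref{term} has no loss in $\gamma$. If $u_a$ is the piece of $f$, we sum the second operator in \eqref{disp} over $O(2^{-(d-1)l})$ caps and obtain
$$ \vn{u_a}_{L^1L^\infty}\ls2^{-(d-1)l}2^{-k_1-2l}\vn{L_sf}_{L^1L^\infty}\ls2^{-(d+1)l}2^{\sg k_1}. $$
For the first bracket the same bound follows by summing over $j\ge j_*$. Placing the other two inputs in $L^\infty L^2$ bounds the term by $\kappa2^{-(d+1)l}2^{\sg\km}$.

Take the geometric mean of this bound, with weight $2\delta$, and \eqref{term}, with weight $1-2\delta$. The resulting power of $2^l$ is $\frac12-\delta-2\delta(d+1)>0$. Summing in $l$ gives \eqref{null2}.
\end{proof}

In this proof the weak input enters only through its $L^\infty L^2$ norm or as $u_a$. The proof therefore decomposes the dual bilinear expression into $L^1L^2$ and $X_1^{-1/2}$ pieces, which justifies our use of duality below.

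\section{Bilinear estimates}

In this section and the next one, dyadic pieces are normalized in the critical norms:
\begin{equation}\label{normal}
\vn f_{\cS_s}=\vn g_{\cS_{s'}}=1,\qquad\vn A_{S^\sg}=1\ \text{ or }\ \vn A_Y=1 .
\end{equation}
In this normalization \eqref{box} reads
\begin{equation}\label{critbox}
\vn f_{h,l}\ls2^{\frac l2}2^{\sg(h-k_1)}2^{k_1},\qquad\vn A_{h,0}\ls2^{\sg(h-k_0)}2^{k_0/2}.
\end{equation}

\subsection{Dyadic bounds}

\begin{lemma}\label{dyadicD}
Let $\fm$ have size $\kappa$. Then
\begin{equation}\label{L1Linf}
2^{(\rho-d/2)k_2}\vn{\fm(A,f)}_{L^1L^\infty}\ls\kappa2^{-\gamma/2}.
\end{equation}
If $A\in Y$, or if $A\in S^\sg$ and $\fm$ is null, then
\begin{equation}\label{D1}
\vn{\fm(A,f)}_{\cN_{s'}}\ls\begin{cases}\kappa2^{\gamma/2}&\text{on separated triples},\\ \kappa2^{-\delta\gamma}&\text{otherwise}.\end{cases}
\end{equation}
If $A\in S^\sg$, the triple is separated and $s'=-s$, then
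\begin{equation}\label{D2}
\vn{\fm(A,f)}_{\cN_{s'}}\ls\kappa2^{-\gamma/2}.
\end{equation}
\end{lemma}

\begin{proof}
Decompose the inputs into cubes of side $2^{k_2}$. The left side of \eqref{L1Linf} is then bounded by
$$ \kappa2^{-3k_2/2}\vn A_{\min(k_0,k_2),0}\vn f_{\min(k_1,k_2),0}. $$
By \eqref{critbox} this is at most $\kappa$ times $2^{-\gamma/2}$, $2^{-\gamma}$ or $2^{-(2\sg-3/2)\gamma}$, according as $\km$ equals $k_0$, $k_1$ or $k_2$. Since $\sg\ge1$, we get \eqref{L1Linf}.

For the $N_{s'}$ norm we test against a function $g$ of weak norm $1$. If $A\in S^\sg$ we use Proposition~\ref{null}. If $A\in Y$ we use \eqref{holder} with $l=0$, $u_a=A$ and $u_b=f$. This gives the constant $\kappa2^{\sg\km}2^{(k_1-k_0)/2}$, so \eqref{null1} and \eqref{null2} hold with $2^{k_0/2}\vn A_{L^2}$ in place of $\vn A_{S_{k_0}}$. Passing to \eqref{normal} replaces $2^{\sg\km}$ by
$$ 2^{\sg\km+\rho k_2-\sg k_0-\rho k_1}\simeq1,\quad2^{-\gamma/2},\quad2^{-(\rho+\sg)\gamma} $$
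in the same three cases. We use \eqref{null2} in the second case and \eqref{null1} in the others. This proves \eqref{D1}.

For \eqref{D2}, the signs force one of the three modulations to be $\gtrsim2^{k_1}$. If it is that of $f$ or $g$, we put that function in $L^2$, the other in $L^\infty L^2$, and $A$ in $L^2L^\infty$. This gives $\kappa2^{-\gamma/2}$. If it is that of $A$, the bound on $\pt_tA$ in Theorem~\ref{G}(a) shows that this part of $A$ has $L^2$ norm $O(2^{-\gamma}2^{-k_1/2}\vn A_{S_{k_0}})$. Then \eqref{holder} with $u_b=f$ gives $\kappa2^{-\gamma}$.
\end{proof}

\begin{lemma}\label{dyadicM}
If $\fm$ has size $\kappa$, then $\vn{\fm(f,\bar g)}_{L^2\dot H^{\sg-3/2}}\ls\kappa2^{-\gamma/2}$. If $\fm$ is null of size $\kappa$, then also $\vn{\fm(f,\bar g)}_{N^{\sg-1}}\ls\kappa2^{-\delta\gamma}$.
\end{lemma}

\begin{proof}
Now $A$ is the test function, and the normalizing factor is
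\begin{equation}\label{factor}
2^{\sg\km+(\sg-1)k_0-\rho(k_1+k_2)}\simeq\begin{cases}2^{-2\rho\gamma}&\text{if }k_0=\km,\\2^{-\gamma/2}&\text{otherwise}.\end{cases}
\end{equation}
Since $2\rho\ge1$, the second claim follows from \eqref{null1} and \eqref{null2}. For the first, use \eqref{holder} with $l=0$, with $u_a=A$, and with $u_b$ the spinor of lower frequency. The result is \eqref{factor} times $\kappa2^{(\min(k_1,k_2)-k_0)/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{diracest}}
Let $\vartheta$ be the symbol of the paraproduct cutoff in $T_s$. It has size $1$, equals $1$ on separated triples, and vanishes unless $k_0\le k_1-10$. As $A_x=\cP A_x$, the expression in \eqref{pert} has the symbols $\fd^\mu-\vartheta\fk^\mu$.

By Lemmas \ref{symbols} and \ref{dyadicD}, every triple contributes $O(2^{-\delta\gamma})$. We use \eqref{D2} for separated triples with $\mu\ne0$ and $s'=-s$, and \eqref{D1} in all other cases. Summation gives \eqref{pert}.

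The commutator has the symbol $\vartheta\,(p(\xi')-p(\xi))\,s\cP\xi/\sqrt{\jb\xi\jb{\xi'}}$, with $s'=s$. By \eqref{diff} it is null of size $2^{-\gamma}$. Thus \eqref{comm} follows from \eqref{D1}.

In \eqref{transfer}, the $L^1L^\infty$ part of the norm is bounded by \eqref{L1Linf}. For the rest, let $f=\Pi_s\psi$ and
\begin{equation}\label{Phi}
\Phi_s=\jb D^{-1/2}\cQ_s\Pi_s\psi,\qquad\text{so that}\quad\vn{\Phi_s}_{\bar S^\sg}\ls\vn\psi_\cS .
\end{equation}
Since $i\pt_t=s\jb D+L_s$, we have
\begin{align*}
T_s[A]f={}&s\jb D^{-\frac12}\pi[A]\Phi_s-s\jb D^{-\frac12}\sum_kP_{<k-C}A_0\,L_s\bar P_k\Phi_s\\
&+T_s[A](1-\cQ_s)f .
\end{align*}
The first term is controlled by $\vn{\pi[A]}_{op}$, because $\bar N\subset N_s$. The dyadic pieces of the other two are bounded in $L^1L^2$ by \eqref{Alow} and \eqref{himod}. \qed

\subsection{Proof of Proposition \ref{maxwellest}}
Up to sign and taking real parts, $J_0$ and $\cP J_x$ have the symbols $\fd^0$ and $\fd^j$. Lemmas \ref{symbols} and \ref{dyadicM} give the gain $2^{-\delta\gamma}$. By Cauchy--Schwarz this allows absolute summation over all triples. The bound for $\bfA_x$ then follows from Theorem~\ref{G}(b). \qed

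\section{Proof of the trilinear estimate}

\subsection{A bound in the $Z$ norm}
By \eqref{disp}, Bernstein's inequality on caps and orthogonality, for $j_0=k_0+2l_0$ and $F$ at frequency $2^{k_0}$ we have
\begin{equation}\label{Zemb}
2^{l_0/2}\Big(\sum_\omega\vn{P_{l_0}^\omega Q_{j_0}^\pm\Box^{-1}F}_{L^1L^\infty}^2\Big)^{1/2}\ls2^{\frac{d-4}2l_0}\,2^{(\sg-1)k_0}\vn{Q^\pm_{j_0}F}_{L^1L^2}.
\end{equation}

\begin{lemma}\label{Zlemma}
If $\fm$ is null of size $\kappa$, then under \eqref{normal}
$$ \vn{\Box^{-1}\fm(f,\bar g)}_{Z_{k_0}}\ls\kappa2^{-\delta|k_1-k_2|}. $$
\end{lemma}

\begin{proof}
Fix the sign and the modulation $j_0=k_0+2l_0$ in the $Z_{k_0}$ norm.

\step1 If $j_0>j_*$, set $l=0$ and leave $f$ and $g$ unchanged. If $j_0\le j_*$, set $l=(j_0-\km)/2$. We claim that we may then replace $f,g$ by $\bar Q^s_{<j_0}f$, $\bar Q^{s'}_{<j_0}g$.

To see this, test the difference against $Q^\pm_{j_0}A$ with $\vn A_{L^\infty L^2}\le1$, and telescope in the modulations of $f$ and $g$ from $j_0$ to $j_*$. The resulting terms are of the kind estimated in Proposition~\ref{null}, with $u_a$ a spinor. For such terms only the $L^\infty L^2$ norm of $A$ was used. Hence, as in Lemma~\ref{dyadicM}, the difference contributes $O(\kappa2^{-\delta\gamma})$ to the right side of \eqref{Zemb}. This proves the claim.

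After this reduction, $\fm$ has size $\kappa2^l$ on the interacting sectors, by the proof of Lemma~\ref{basic}. Also $l\ge-\min(k_1,k_2)-O(1)$. We dispose of the first operator in \eqref{disp} and use $L^2L^\infty\times L^2L^\infty\to L^1L^\infty$.

\step2 Let $k_0=\km$, so that $l=l_0+O(1)$. Each box of $f$ from $\cC_{k_0}(l)$ interacts with $O(1)$ boxes of $g$ and $O(1)$ caps $\omega$. By Cauchy--Schwarz and \eqref{critbox} we obtain the bound
$$ 2^{l/2}2^{-2k_0-2l}\,\kappa2^l\,\vn f_{k_0,l}\vn g_{k_0,l}\ls\kappa2^{l/2}2^{(2-2\sg)\gamma}\ls\kappa . $$

\step3 Let $k_1=\km$; the case $k_2=\km$ is symmetric. Then
$$ l_0-O(1)\le l\le l_0+\gamma/2+O(1). $$
In particular $2^{k_1+l}\ls2^{k_2+l_0}$ and $l_0\ge-k_2-O(1)$. Each cap $\omega$ thus receives contributions from $O(1)$ boxes of $f$ in $\cC_{k_1}(l)$ and $O(1)$ boxes of $g$ in $\cC_{k_2}(l_0)$. Each of the latter occurs for $O(1)$ caps. Square summation in $\omega$ and \eqref{critbox} give
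$$ 2^{l_0/2}2^{-2k_0-2l_0}\,\kappa2^l\,\vn f_{k_1,l}\vn g_{k_2,l_0}\ls\kappa2^{l-l_0}2^{-\gamma}\ls\kappa2^{-\gamma/2}. \qedhere $$
\end{proof}

Lemma~\ref{Zlemma} has no decay as $k_0\to-\infty$, so it cannot be summed for the full Dirac current. We first subtract a Klein--Gordon current.

\subsection{Proof of Proposition \ref{trilinear}}
Normalize $\vn{\psi^i}_\cS=1$. Define $\Phi^i_s$ by \eqref{Phi}, and put
$$ J'_\mu=\sum_ss\,\mathrm{Im}\big(\Phi_s^{2\dagger}\pt_\mu\Phi_s^1\big),\qquad\bfA'=(\Delta^{-1}J_0',\Box^{-1}\cP J_x'),\qquad R=\bfA-\bfA'. $$
Theorem~\ref{G}(e), applied to each component, gives $\vn{\pi[\bfA']}_{op}\ls1$. By Theorem~\ref{G}(d) and H\"older's inequality, it remains to prove
$$ \vn{R_x}_{\ell^1S^\sg}+\vn{R_x}_Z+\vn{R_0}_{L^1L^\infty}\ls1 . $$

Let $f$ and $g$ be dyadic pieces of $\Pi_s\psi^1$ and $\Pi_{s'}\psi^2$, normalized as in \eqref{normal}. Write $f'=\cQ_sf$ and $g'=\cQ_{s'}g$. Their contributions to $\Box R_j$ and $-\Delta R_0$ are the real parts of
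\begin{gather}
\fd^j(f,\bar g)-\fk^j(f',\bar g'),\label{Rx}\\
\fd^0(f,\bar g)-\fk^0(f',\bar g')-\fk^0(s\jb D^{-1}L_sf',\bar g').\label{R0}
\end{gather}
It suffices to gain $2^{-\delta\gamma}$ for each triple.

\step1 The $\ell^1S^\sg$ bound follows by applying Lemma~\ref{dyadicM} and Theorem~\ref{G}(b) to both terms of \eqref{Rx}.

\step2 For the $Z$ bound on non-separated triples, apply Lemma~\ref{Zlemma} to both terms. On separated triples we first replace $f,g$ by $f',g'$ in the first term. By \eqref{himod}, \eqref{holder} with $l=0$, and \eqref{factor}, the error is $O(2^{-2\rho\gamma})$ in $L^1\dot H^{\sg-1}$. This is acceptable by \eqref{Zemb}.

We are left with $(\fd^j-\fk^j)(f',\bar g')$. If $s'=-s$, it has time frequency $\simeq2^{k_1}$, so it does not contribute to the $Z_{k_0}$ norm. If $s'=s$, the symbol is null of size $2^{-\gamma}$, and Lemma~\ref{Zlemma} gives the bound $2^{-\gamma}$.

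\step3 If $\fm$ has size $\kappa$, decomposition into cubes of side $2^{k_0}$ gives
$$ \vn{\Delta^{-1}\fm(f,\bar g)}_{L^1L^\infty}\ls\kappa2^{-2k_0}\vn f_{\min(k_0,k_1),0}\vn g_{\min(k_0,k_2),0}. $$
By \eqref{critbox} this is $O(\kappa)$ if $k_0=\km$ and $O(\kappa2^{-\gamma})$ otherwise. By \eqref{himod} and Lemma~\ref{boxlemma}, the same holds with $\jb D^{-1}L_sf'$ in place of $f$. All symbols in \eqref{R0} have size at most $2^{\gamma/2}$, so this settles the non-separated triples.

On separated triples the symbols have size $1$. By \eqref{himod} and \eqref{bern}, the functions $f-f'$, $g-g'$ and $\jb D^{-1}L_sf'$ satisfy \eqref{critbox} for $(h,l)=(k_0,0)$ with an extra factor $2^{-\gamma}$. The only other term is $(\fd^0-\fk^0)(f',\bar g')$, and its symbol has size $2^{-\gamma}$. \qed

\section{Proof of Theorem \ref{linear}}

Normalize $\vn f_{H^\rho}+\vn F_\cN=1$. We first fix $s$, write $T_s=T_s[B]$, and construct $u=u^s$ with
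\begin{equation}\label{approx}
\vn u_{\cS_s}\ls1,\qquad\vn{u(0)-\Pi_sf}_{H^\rho}+\vn{(L_s-T_s)u-\Pi_sF}_{\cN_s}\ls\ep .
\end{equation}
We take $u=u^1+u^2$, corresponding to high and low modulations.

\step1 {\it High modulations.} Let $G=\cQ_s'\Pi_sF$, and define $u^1=L_s^{-1}(\Pi_sF-G)$ by division on the Fourier side. For each $\xi$, the multiplier $(1-q_s')/(\tau-s\jb\xi)$ acts by convolution in time with a uniformly bounded kernel. Using this for the $L^1L^2$ part of $F$, and Bernstein's inequality in time, we see that $u^1_k$ is continuous in $L^2_x$ and
$$ \vn{u^1_k}_{N_s^*}+2^{k/2}\vn{u_k^1}_{L^2}\ls\vn{\Pi_sF_k}_{N_s}. $$
Theorem~\ref{G}(b) controls $\cQ_su^1$. The $L^1L^\infty$ norm of $L_su^1_k$ is bounded because $\cQ_s'$ is disposable. So $\vn{u^1}_{\cS_s}\ls1$. By \eqref{Alow} and the $L^2$ bound above, $\vn{T_su^1}_{\cN_s}\ls\ep$.

\step2 {\it Low modulations.} We have
$$ \vn{G_k}_{\bar N}+2^{-k/2}\vn{G_k}_{L^2}+2^{-k}\vn{G_k}_{L^\infty L^2}\ls\vn{\Pi_sF_k}_{N_s}, $$
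and $2^{-k}L_{-s}$ is disposable on the support of $G_k$. Theorem~\ref{G}(c) therefore gives $\phi$ with $\vn\phi_{\bar S^\sg}\ls1$ solving
\begin{gather*}
(L_+L_--2\pi[B])\phi=\jb D^{-1/2}L_{-s}G,\\
\phi(0)=\jb D^{-1/2}(\Pi_sf-u^1(0)),\qquad L_s\phi(0)=\jb D^{-1/2}G(0).
\end{gather*}
Put $v=\jb D^{1/2}\phi$ and $w=L_sv-G$. Then
\begin{equation}\label{weq}
L_{-s}w=2s\jb DT_sv,\qquad w(0)=0,\qquad v(0)=\Pi_sf-u^1(0).
\end{equation}
The numbers $c_k=\vn{v_k}_{\bar S_k}$ satisfy $\sum2^{2\rho k}c_k^2\ls1$. By \eqref{Alow} and Theorem~\ref{G}(a),
\begin{equation}\label{Tv}
\vn{T_sv_k}_{L^2}\ls\ep2^{k/2}c_k,\qquad\vn{T_sv_k}_{L^1L^\infty}\ls\ep2^{dk/2}c_k ,
\end{equation}
and the same bounds hold for $\cQ_sv_k$.

Define $u^2=\cQ_sv$ and $M=2s\jb DL_{-s}^{-1}\cQ_s$. The operator $M$ is disposable on dyadic blocks. By \eqref{weq} we have $L_su^2=G+MT_sv$. Together with \eqref{Tv}, this gives $\vn{u^2}_{\cS_s}\ls1$.

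\step3 {\it The error in the equation.} We have
$$ (L_s-T_s)u^2-G=(M-1)T_su^2+MT_s(1-\cQ_s)v . $$
The $L^1L^\infty$ norms are handled by \eqref{Tv}. At frequency $2^k$ and modulation $2^j$, the symbol of $M-1$ is $O(\min(1,2^{j-k}))$. Hence
$$ \vn{(M-1)T_su^2_k}_{N_s}\ls\sum_j2^{-j/2}\min(1,2^{j-k})\,\ep2^{k/2}c_k\ls\ep c_k . $$
In the second term, the free wave $P_{<k-C}B$ shifts space-time frequencies by $O(2^{k-C})$. So only the part of $v_k$ with $\frac14\jb\xi\le|\tau-s\jb\xi|\le\frac34\jb\xi$ contributes. This part is $O(2^{-k/2}c_k)$ in $L^2$. By \eqref{Alow}, its contribution is $O(\ep c_k)$ in $L^1L^2$.

\step4 {\it The error in the data.} By \eqref{weq}, $\Pi_sf-u(0)=((1-\cQ_s)v)(0)$. Since $(1-\cQ_s)G=0$, the function $(1-\cQ_s)v$ is obtained by applying to $w$ the smooth multiplier
$$ \frac{1-q_s}{\tau-s\jb\xi}=-\frac s{2\jb\xi}+r(\tau,\xi)\,(\tau+s\jb\xi),\qquad|r|\ls\frac1{\jb\xi(\jb\xi+|\tau|)} . $$
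The first term contributes nothing at $t=0$, because $w(0)=0$. Moreover $\vn r_{L^2_\tau}\ls\jb\xi^{-3/2}$. Thus Cauchy--Schwarz in $\tau$, \eqref{weq} and \eqref{Tv} give
$$ \vn{\Pi_sf-u(0)}_{H^\rho}\ls\vn{T_sv}_{L^2H^{\rho-1/2}}\ls\ep . $$
This completes the proof of \eqref{approx}.

\step5 {\it Conclusion.} Let $\psi^a=\sum_s\Pi_su^s$. Then
$$ \cD_B\psi^a=\sum_s\Pi_s(L_s-T_s)u^s+\sum_s\Pi_s[\Pi_s,T_s]u^s-(B_j\al^j-T[B])\psi^a . $$
By \eqref{approx}, \eqref{comm} and \eqref{pert},
$$ \vn{\psi^a}_\cS\ls1,\qquad\vn{\psi^a(0)-f}_{H^\rho}+\vn{\cD_B\psi^a-F}_\cN\ls\ep . $$
We apply the same construction to the errors and iterate. For small $\ep$ the resulting series converges geometrically in $\cS$ to an exact solution. \qed

\section{Proof of Theorem \ref{sharp}}

\step1 {\it The potential.} Let $\hat b(\eta)=a(|\eta|)\cP(\eta)e_1$, where $a\in C_c^\infty(1,2)$ is nonnegative and not identically zero. Then $B^*=|D|^{-1}\sin(t|D|)b$ is a real, divergence free, free wave. It decays rapidly, with all its derivatives, in each cone $|x|\le rt$ with $r<1$. For $|v|<1$ put
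$$ \theta_T(v)=\int_0^Tv\cdot B^*(t,tv)\,dt,\qquad\theta(v)=\theta_\infty(v)=c_d\int\frac{v\cdot\hat b(\eta)}{|\eta|^2-(v\cdot\eta)^2}\,d\eta , $$
where $c_d>0$. The function $\theta$ is real analytic and $\pt_1\theta(0)>0$. Hence $e^{i\theta}\ne1$ almost everywhere.

Fix a small $\ep'>0$. Choose the signs in $b_n=\pm\ep'/n$ so that the partial sums of $\sum b_n$ are bounded and have both $0$ and $1$ as limit points. Define
$$ B(t,x)=\sum_{n\ge1}b_n2^{-n}B^*(2^{-n}t,2^{-n}x),\qquad A_x[0]=B[0]. $$
The $\cH$ norm is scale invariant, so these data have the required size and summability. All pointwise bounds below are for $t\ge1$ in a fixed cone $|x|\le rt$. There $|\nabla_{t,x}^iB|\ls t^{-1-i}$.

\step2 {\it The phase.} Let
$$ \Theta(t,x)=\int_0^1x\cdot B(\lambda t,\lambda x)\,d\lambda=\sum_nb_n\theta_{2^{-n}t}(x/t). $$
The functions $\theta_T-1_{T\ge1}\theta$ and $(T\pt_T)^i\theta_T$, $i\ge1$, are $O(\min(T,T^{-1}))$, and so are their $v$ derivatives. It follows that $|\nabla_{t,x}^i\Theta|\ls t^{-i}$ and, since $b_n\to0$,
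\begin{equation}\label{phase}
\Theta(t,tv)=\Big(\sum_{2^n\le t}b_n\Big)\theta(v)+o(1)\qquad(t\to\infty)
\end{equation}
uniformly for $|v|\le r$. The $1$-form $\tilde B=B-d\Theta$ obeys the same bounds as $B$, and $t\tilde B_0+x^j\tilde B_j=0$. Therefore
\begin{equation}\label{boost}
\tilde B^\mu\pt_\mu=t^{-1}\sum_j\tilde B_j\,(t\pt_j+x_j\pt_t).
\end{equation}

\step3 {\it An approximate solution.} Let $h$ be a spinor with $\hat h\in C_c^\infty$. Choose $\zeta\in C_c^\infty(\{|v|<1\})$ equal to $1$ near the velocities $\pm\xi/\jb\xi$, $\xi\in\mathrm{supp}\,\hat h$. Put $H_B=H+B_j\al^j$ and
$$ \varphi=\tfrac12H^{-1}e^{-itH}h,\qquad\Psi=(i\pt_t+H_B)\big(\zeta(x/t)e^{-i\Theta}\varphi\big). $$
Then $\Psi=\zeta(x/t)e^{-i\Theta}e^{-itH}h+O_{L^2_x}(t^{-1})$.

With $\bfD$ the covariant derivative of $B$, we have
$$ \cD_B(i\pt_t+H_B)=\bfD^\mu\bfD_\mu-1+O(|\nabla_{t,x}B|). $$
Also $(\Box-1)\varphi=0$, and by non-stationary phase $\varphi$ and its derivatives decay rapidly where $x/t\in\mathrm{supp}\,\nabla\zeta$. Thus
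$$ \cD_B\Psi=2i\zeta e^{-i\Theta}\tilde B^\mu\pt_\mu\varphi+O_{L^2_x}(t^{-2}). $$
The Lorentz boosts of $\varphi$ are Klein--Gordon waves with Schwartz data, so they are bounded in $L^2_x$. By \eqref{boost}, $\vn{\cD_B\Psi(t)}_{L^2_x}\ls t^{-2}$.

\step4 {\it Conclusion.} Suppose that $e^{itH}\psi(t)\to h_0$ in $L^2$. Let $\psi^{+\infty}$ be as in Theorem~\ref{main}(3). Since $\cD_B\psi^{+\infty}=0$, Step 3 shows that $\jb{\Psi(t),\psi^{+\infty}(t)}$ has an integrable derivative. Hence
\begin{equation}\label{pairing}
\big\langle e^{itH}\zeta(x/t)e^{-i\Theta}e^{-itH}h,\ h_0\big\rangle
\end{equation}
converges as $t\to\infty$.

For a bounded function $g$ on the unit ball write $g(V)=\sum_sg(sD/\jb D)\Pi_s$. If $g\in C_c^\infty$, then $e^{itH}g(x/t)e^{-itH}\to g(V)$ strongly. This standard fact follows from $e^{ist\jb D}xe^{-ist\jb D}=x+stD/\jb D$. We also have $\zeta(V)h=h$. By \eqref{phase} and the choice of $b_n$, both $\jb{h,h_0}$ and $\jb{e^{-i\theta(V)}h,h_0}$ are limit points of \eqref{pairing}, so they are equal.

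As $h$ ranges over a dense set, $(e^{i\theta(V)}-1)h_0=0$. Since $e^{i\theta}\ne1$ almost everywhere, $h_0=0$. Conservation of charge now gives $\psi(0)=0$. \qed

\end{document}
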